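# On Context-Free Expressions and the Limits of Unique Fixed Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milner axiomatised bisimilarity of finite-state processes with a few equations and one rule, which says that guarded recursive equations have unique solutions. The same rule is complete for star expressions, and it underlies many coalgebraic completeness theorems. We show that it is incomplete for context-free processes. A bisimilarity between two deterministic processes, specified by four equations, does not follow from uniqueness of solutions to finite guarded systems, even if proofs may introduce recursively defined operations of any arity. Consequently, the initial second-order iterative monad is not the monad of algebraic trees, which answers a question of Adámek, Milius and Velebil. We then show that a two-step version of the rule is complete for all context-free processes.

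## 1 Introduction

Milner's inference system for finite-state processes, published in 1984, consists of a handful of equations and one rule: a guarded recursive equation has only one solution [14]. In process algebra this rule is called the *recursive specification principle* (RSP) [3], and coalgebraic methods have carried it to many other kinds of finite systems [17]. Milner also asked whether it is complete for star expressions, which describe only some finite-state processes. Grabmayer and Fokkink proved that it is for the 1-free fragment [9], and Grabmayer did so for the full language [8]. Kappé and Schmid extended the 1-free theorem to other kinds of branching [13].

Schmid, Rot and Silva isolated the structure of the 1-free proof [15]. Besides soundness, their *local approach* asks for a class of models that contains the semantics of every expression, has unique solutions, and is *collapsible*: bisimilar states can be identified without leaving the class. Collapsibility is the difficult condition. Grabmayer's theorem, which makes do with near-collapses, shows that the rule can survive its failure. This leaves the question of how far uniqueness of solutions reaches.

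Context-free processes are the natural test. A star is the solution of an equation $X=eX+f$. Allowing unknowns at any guarded position in a product gives the processes of Basic Process Algebra [2], which are not closed under bisimulation collapse [4]. Their bisimilarity is decidable [2, 6], and complete proof methods are known. These include the sequent system of Hüttel and Stirling for normed processes [11], the finite bases of Caucal [5] and of Christensen, Hüttel and Stirling [6], and Sénizergues's systems for deterministic pushdown automata [16]. All of them reason circularly, using the equations under proof as hypotheses. To our knowledge, it has not been determined whether RSP can replace this reasoning.

The same question has been asked in coalgebra. Adámek, Milius and Velebil constructed the initial monad in which guarded recursive program schemes have unique solutions. They left open whether it coincides with Courcelle's monad of algebraic trees [1, 7].

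We settle both questions and supply the missing rule.

- We show that RSP is incomplete for bisimilarity of context-free processes, already for a deterministic grammar with four nonterminals (Theorem 3.1).
- We show that auxiliary operations of higher arity do not help (Theorem 4.1). This gives a negative answer to the question of Adámek, Milius and Velebil (Theorem 4.2).
- We give a two-step version of RSP and prove it complete for all context-free processes, including unnormed and deadlocking ones (Theorem 5.1). Its premises are plain equations, and it discharges no hypotheses.

Section 2 introduces context-free expressions and their axioms. Section 3 presents the underivable equation, and Section 4 constructs the model that refutes it. Section 5 proves the completeness theorem. Supporting proofs are in the appendices.

## 2 Coalgebras and Context-Free Expressions

Fix a finite set $\mathrm{Act}$ of actions containing three distinct actions $a,b,p$, and let $c$ range over $\mathrm{Act}$. The *context-free expressions* are generated by

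$$\mathrm{Exp}\ni e,f ::= c \mid 0 \mid e+f \mid ef \mid X^\Delta_i .$$

Here $\Delta=(\Delta_1,\dots,\Delta_n)$ is a *system* in unknowns $y_1,\dots,y_n$. Each $\Delta_i$ is built by sums and products from unknowns and previously formed expressions. The system must be *guarded*: every occurrence of an unknown lies in the right factor of some product. We write $\Delta(\vec e)$ for the result of substituting $\vec e$ for the unknowns. Products associate to the left. The binary star $e*f$ is the constant of the system $ey+f$, so every 1-free star expression is a context-free expression.

A *grammar* is a coalgebra $V\to\mathcal P_\omega(\mathrm{Act}\times V^*)$. We call the elements of $V$ *nonterminals*, and write $X\xrightarrow{c}\alpha$ for the *moves* of $X$. Moves extend to words by $X\beta\xrightarrow{c}\alpha\beta$, and the empty word $\epsilon$ represents successful termination. The expressions form a grammar, with moves

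$$
c\xrightarrow{c}\epsilon
\qquad
\frac{e_i\xrightarrow{c}\alpha}{e_1+e_2\xrightarrow{c}\alpha}
\qquad
\frac{e\xrightarrow{c}\alpha}{ef\xrightarrow{c}\alpha f}
\qquad
\frac{\Delta_i(\vec X^\Delta)\xrightarrow{c}\alpha}{X_i^\Delta\xrightarrow{c}\alpha}.
$$

A nonempty word of expressions has the same moves as the product of its letters, and we use the same notation for both. The smallest subgrammar containing $e$ is written $\langle e\rangle$.

Put $\alpha\sim_0\beta$ if both words are empty or both are nonempty. Put $\alpha\sim_{n+1}\beta$ if $\alpha\sim_0\beta$ and the moves of $\alpha$ and $\beta$ match up to $\sim_n$. Since branching is finite, *bisimilarity* $\sim$ is the intersection of the $\sim_n$.

Each $\sim_n$ is a congruence. Moreover, if $\alpha\sim_{n+1}\alpha'$ are nonempty and $\beta\sim_n\beta'$, then $\alpha\beta\sim_{n+1}\alpha'\beta'$. For a guarded system it follows that

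$$\vec e\sim_n\vec f\quad\text{implies}\quad\Delta(\vec e)\sim_{n+1}\Delta(\vec f).\tag{1}$$

Let $\equiv$ be the smallest congruence on $\mathrm{Exp}$ that satisfies the following axioms and rule.

$$
\begin{array}{llll}
\text{(B1)} & e+f\equiv f+e & \text{(B5)} & e(fg)\equiv(ef)g\\
\text{(B2)} & e+(f+g)\equiv(e+f)+g\qquad & \text{(B6)} & e+0\equiv e\\
\text{(B3)} & e+e\equiv e & \text{(B7)} & 0e\equiv 0\\
\text{(B4)} & (e+f)g\equiv eg+fg & \text{(RDP)} & \vec X^\Delta\equiv\Delta(\vec X^\Delta)
\end{array}
$$

$$\text{(RSP)}\qquad\frac{\vec e\equiv\Delta(\vec e)}{\vec e\equiv\vec X^\Delta}$$

The axioms are sound for bisimilarity, and so is (RSP), by (1). The rule applies to guarded systems with any finite number of unknowns, so it includes Milner's rule for the star.

### 2.1 Grammars and solutions

Let $\asymp$ be a congruence on $\mathrm{Exp}$. A *solution* of a grammar $V$ modulo $\asymp$ is a map $s:V\to\mathrm{Exp}$, extended letterwise to words, such that

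$$s(X)\asymp\sum_{X\xrightarrow{c}\alpha}c\,s(\alpha)\qquad\text{for all }X\in V.$$

A finite grammar is thus a guarded system, and it has exactly one solution modulo $\equiv$. The following standard conversion to Greibach form goes in the other direction.

**Lemma 2.1.** *Let $\asymp$ be a congruence satisfying (B1)–(B7) and (RDP).*

1. *For every $e$, the grammar $\langle e\rangle$ is finite, and its inclusion into $\mathrm{Exp}$ is a solution modulo $\asymp$.*
2. *For every guarded system $\Delta$ there is a finite grammar $V_\Delta$, containing the unknowns of $\Delta$, with the following property. If $\vec e\asymp\Delta(\vec e)$, then $y_i\mapsto e_i$ extends to a solution of $V_\Delta$ modulo $\asymp$.*

In particular, such a congruence satisfies (RSP) as soon as finite grammars have unique solutions modulo it.

## 3 An Absorption Law

Let $A,B,L,T$ be the constants specified by

$$
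\begin{aligned}
A&=aAA+bBA+p, &\qquad L&=aL+bL+p,\\
B&=aAB+bLB+p, & T&=aT+bT+pT.
\end{aligned}\tag{2}
$$

Call a word over $\{A,B,L\}$ a *stack*, with its top on the left. The action $p$ pops the stack. The actions $a$ and $b$ push $A$ and $B$, with two exceptions: on top of $B$ the action $b$ pushes $L$, and on top of $L$ neither action changes the stack.

For every stack $\alpha$, the word $\alpha T$ enables exactly $a,b,p$, and its moves lead to words of the same form. Hence $AT\sim T$.

**Theorem 3.1.** *$AT\not\equiv T$. Thus (B1)–(B7), (RDP) and (RSP) are incomplete for bisimilarity.*

The direct attempt at a derivation is circular. We have $AT\equiv aA(AT)+bB(AT)+pT$, but showing that $T$ solves the equation $y=aAy+bBy+pT$ requires $AT\equiv T$ already.

Similar laws can, however, be derived indirectly. Let $R=aRR+bRR+p$, and introduce $U=RU$. Then $U\equiv aU+bU+pU$, so $U\equiv T$ and therefore $RT\equiv T$. A proof of Theorem 3.1 has to exclude every auxiliary system of this kind. We proceed in four steps.

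**Step 1** is to pass from words to terms with variables. A variable records where a process hands control to its continuation.

**Step 2** is to *mark* certain infinite runs, on which this hand-over is governed by the stack of (2). Marks survive substitution, and bisimilarity with marks is a congruence $\approx$.

**Step 3** is to show that finite grammars have unique solutions modulo $\approx$. The point is that marks reveal the stack, and a finite grammar can reproduce them only by following that stack.

**Step 4** is to observe that $AT$ has a marked run and $T$ has none.

## 4 Windows and Marked Runs

A *first-order grammar* [12] has a set of nonterminals with arities. Each nonterminal $F$ has finitely many *rules* $F(x_1,\dots,x_n)\xrightarrow{c}r$, where $r$ is a term built from nonterminals and $x_1,\dots,x_n$. Such a rule gives a transition $F(\vec x)\sigma\xrightarrow{c}r\sigma$ for every substitution $\sigma$. Variables have no transitions, and a bisimulation may relate a variable only to itself.

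The grammars of Section 2 are the unary case, with $X_1\cdots X_k$ read as $X_1(\cdots X_k(x))$. Throughout this section, terms are taken over the disjoint union of $\mathrm{Exp}$ and a copy of every finite first-order grammar.

We use one observation repeatedly. A path from $t\sigma$ is an instance of a path from $t$ until the latter reaches a variable, if it ever does.

### 4.1 Windows

In this section, path labels $u,v$ are words over $\{a,b,p\}$. We say that $v$ *stays inside* a stack $\alpha$ if $\alpha\xrightarrow{v}\beta$ for a nonempty stack $\beta$. This $\beta$ is unique, and we write it $\alpha\cdot v$. In that case $(\alpha\gamma)\cdot v=(\alpha\cdot v)\gamma$ for all $\gamma$. Any word with fewer than $|\alpha|$ occurrences of $p$ stays inside $\alpha$.

A term is *total* if it has a transition for each of $a,b,p$. Let $N(t)$ be the least number of occurrences of $p$ in a word $v$ that leads from $t$ to a variable, and let $N(t)=\infty$ if there is no such word. The number $N(t)$ is invariant under bisimilarity, and $N(t)\le N(t\sigma)$.

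**Definition 4.1.** A term $w$ is a *window* if there is a constant $D$ with the following property. Whenever $v$ stays inside $A$ and $w\xrightarrow{v}w'$, the term $w'$ is total and $N(w')\le|A\cdot v|+D$.

For example, $A(x)$ is a window. Windows are closed under bisimilarity and under identification of variables. For $w,v,w'$ as in the definition, we also have

$$N(w')\ge|A\cdot v|,\qquad\text{and $w'$ is a window if $A\cdot v$ begins with $A$.}\tag{3}$$

The inequality holds because a word with fewer occurrences of $p$ leads from $w'$ only to total terms, and these are not variables. For the second statement, write $A\cdot v=A\alpha$ and use the constant $D+|\alpha|$.

### 4.2 Marked runs

Fix the infinite word

$$\rho=\rho_0\rho_1\rho_2\cdots=ab\,aab\,aaab\,aaaab\cdots,$$

and write $\rho[k,m)$ for $\rho_k\cdots\rho_{m-1}$. Since $\rho$ contains neither $p$ nor $bb$, reading a factor of $\rho$ from the stack $A$ pushes one symbol per letter: $A$ for $a$, and $B$ for $b$.

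**Definition 4.2.** A *$k$-run* is an infinite sequence of rules $\pi_k\pi_{k+1}\cdots$, with $\pi_n$ labelled by $\rho_n$, that can be executed from some term. It is *marked* if some tail of it can be executed from a window. We write $t\models\mathsf M_k$ if some marked $k$-run can be executed from $t$.

By (3), a marked run has arbitrarily late tails that can be executed from windows. A run is therefore marked if and only if any given tail of it is. This yields

$$t\models\mathsf M_k\iff t\xrightarrow{\rho_k}t'\text{ for some }t'\models\mathsf M_{k+1},\tag{4}$$

$$t\sigma\models\mathsf M_k\iff t\models\mathsf M_k,\ \text{ or }\ t\xrightarrow{\rho[k,m)}x\text{ and }\sigma(x)\models\mathsf M_m\text{ for some }m,x.\tag{5}$$

By totality, a window satisfies every $\mathsf M_k$. By (5), so does every instance of a window.

Let $\approx$ be the largest bisimulation whose related terms satisfy the same propositions $\mathsf M_k$. It is an equivalence relation.

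**Lemma 4.1.**

1. *If $t\approx t'$, and $\sigma(x)\approx\sigma'(x)$ for all $x$, then $t\sigma\approx t'\sigma'$.*
2. *If $t,t'$ are not variables and their transitions match up to $\approx$, then $t\approx t'$.*

To analyse marked runs, we use the familiar notion of a stair of a pushdown computation. An index $n$ is a *stair* of a run if the tail $\pi_n\pi_{n+1}\cdots$ can be executed from the left-hand side $F(\vec x)$ of $\pi_n$. The terms $g_n=F(\vec x),g_{n+1},\dots$ visited in this way are the *local states* at $n$. In any execution of the run, the states from $n$ onwards are $g_j\theta$, for one substitution $\theta$.

Every run has infinitely many stairs. Indeed, if $n$ is not a stair, then an execution later reaches a proper subterm of its $n$th state, and this cannot be repeated forever.

**Lemma 4.2.** *Every marked run has a stair at which one of the local states is a window.*

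*Proof.* Suppose the tail from $m$ can be executed from a window $w$ with constant $D$. Take a stair $n\ge m$, so that this execution has states $g_j\theta$ for $j\ge n$. Let $d$ bound those values $N(\theta(x_i))$ that are finite. Choose $j>n$ with $j-m\ge d$ and $\rho_{j-1}=a$. Then $A\cdot\rho[m,j)=A\alpha$ with $|\alpha|\ge d$.

Suppose $v$ stays inside $A$ and $g_j\xrightarrow{v}g'$. Since $w$ is a window, $g'\theta$ is total, and by (3),

$$d<|A\cdot v|+|\alpha|\le N(g'\theta)\le|A\cdot v|+|\alpha|+D.$$

By the choice of $d$, the term $g'$ is not a variable, so it is total. Also $N(g')\le N(g'\theta)\le|A\cdot v|+|\alpha|+D$. Hence $g_j$ is a window. ∎

The marks inside a window reveal its stack, whatever is substituted for its variables.

**Definition 4.3.** A term $t$ *displays* a nonempty stack $\alpha$ if the following holds whenever $v$ stays inside $\alpha$ and $t\xrightarrow{v}t'$. The term $t'$ is total, and

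$$\{k\mid t'\models\mathsf M_k\}=\begin{cases}\mathbb N&\text{if $\alpha\cdot v$ begins with }A,\\ \{k\mid\rho_k=a\}&\text{if $\alpha\cdot v$ begins with }B,\\ \emptyset&\text{if $\alpha\cdot v$ begins with }L.\end{cases}$$

This property is invariant under $\approx$, and the term $t'$ in the definition displays $\alpha\cdot v$. If a term displays two stacks, then one is a prefix of the other, as one sees by following the words $p^i$.

**Lemma 4.3.** *Every instance $w\sigma$ of a window $w$ displays $A$.*

*Proof.* A path from $w\sigma$ whose label $v$ stays inside $A$ ends in $w'\sigma$, where $w\xrightarrow{v}w'$. The term $w'$ is total and $N(w')\ge1$. By (5), $w'\sigma$ satisfies the same $\mathsf M_k$ as $w'$.

If $A\cdot v$ begins with $A$, then $w'$ is a window and satisfies every $\mathsf M_k$. If it begins with $B$ and $\rho_k=a$, then the $a$-successors of $w'$ are windows, so $w'\models\mathsf M_k$ by (4).

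In the remaining cases, the top of the stack is $L$ after reading $\rho_k$, and the rest of $\rho$ leaves the stack unchanged. So $N$ is bounded on the states of any $k$-run executed from $w'$. If such a run were marked, Lemma 4.2 and (3) would give local states with $N(g_j)\to\infty$. This contradicts $N(g_j)\le N(g_j\theta)$. ∎

### 4.3 Uniqueness of solutions

Let $\mathcal G$ be a finite first-order grammar. Suppose $s$ assigns to each $n$-ary nonterminal $F$ of $\mathcal G$ a non-variable term $s(F)$ in $x_1,\dots,x_n$. Extend $s$ to terms over $\mathcal G$ by

$$s(x)=x,\qquad s(F(t_1,\dots,t_n))=s(F)[s(t_1)/x_1,\dots,s(t_n)/x_n].$$

We call $s$ a *solution* if, for each $F$ and $c$, the $c$-successors of $s(F)$ are, up to $\approx$, exactly the terms $s(r)$ with $F(\vec x)\xrightarrow{c}r$. The identity is a solution. The central result of this section is that there are no others.

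**Theorem 4.1.** *If $s$ is a solution of a finite first-order grammar $\mathcal G$, then $s(t)\approx t$ for every term $t$ over $\mathcal G$.*

*Proof.* By Lemma 4.1(1), the relation $\{(t,r)\mid s(t)\approx r\}$ is a bisimulation. In particular, $s(t)\sim t$. It remains to show that $t\models\mathsf M_k$ if and only if $s(t)\models\mathsf M_k$.

Suppose $t\models\mathsf M_k$. By Lemma 4.2, $t\xrightarrow{\rho[k,m)}g\theta$ for some window $g$ over $\mathcal G$. The term $s(g)$ is bisimilar to $g$, so it is a window, and its instance $s(g\theta)$ satisfies $\mathsf M_m$. Along $\rho[k,m)$, the term $s(t)$ reaches a term $\approx$-equivalent to $s(g\theta)$. Hence $s(t)\models\mathsf M_k$ by (4).

Conversely, suppose $s(t)\models\mathsf M_k$. By Lemma 4.2, $s(t)$ reaches an instance of a window along some $\rho[k,m)$. By Lemma 4.3, there is therefore a path $t\xrightarrow{\rho[k,m)}t_m$ such that $s(t_m)$ displays $A$. Since $t_m\sim s(t_m)$, some $m$-run $\pi$ can be executed from $t_m$. We show that $\pi$ is marked, which gives $t\models\mathsf M_k$.

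Let $t_n$ be the states of this execution, and put $\alpha_n=A\cdot\rho[m,n)$. Then $s(t_n)$ displays $\alpha_n$. For large $n$, the stack $\alpha_n$ begins with $A^iBA^jB$, where $a^jb$ is the last complete block of $\rho$ that has been read and $i$ letters have been read since. The pair $(i,j)$ determines $n$. So for distinct large $n,n'$, neither of $\alpha_n,\alpha_{n'}$ is a prefix of the other.

Since $\mathcal G$ is finite, there is an infinite set $I$ of stairs of $\pi$ at which $t_n$ has the same head $F$ and $\alpha_n$ has the same top symbol $Z$. Write $t_n=F(\vec x)\theta_n$ for $n\in I$. For all $n\in I$,

$$\text{if $F(\vec x)\xrightarrow{u}g$ and $u$ stays inside $\alpha_n$, then $s(g\theta_n)$ displays $\alpha_n\cdot u$.}\tag{6}$$

For each variable $x_i$ that is reachable from $F(\vec x)$ by a word over $\{a,b,p\}$, fix one such word $v_i$. Let $h$ bound the lengths of these words.

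**Claim 1.** If $u$ stays inside $Z$ and $F(\vec x)\xrightarrow{u}x_i$, then $|Z\cdot u|\le h+1$.

*Proof of Claim 1.* Suppose $|Z\cdot u|>h+1$. For large $n\in I$, write $\alpha_n=\delta\gamma$ with $|\delta|=h+1$. Both $u$ and $v_i$ stay inside $\delta$, and

$$|\delta\cdot u|=|Z\cdot u|+h>2h+1\ge|\delta\cdot v_i|.$$

By (6), the term $s(\theta_n(x_i))$ displays both $(\delta\cdot u)\gamma$ and $(\delta\cdot v_i)\gamma$. The second is therefore a prefix of the first. It follows that $\gamma$ has period $d=|\delta\cdot u|-|\delta\cdot v_i|$, where $1\le d\le|Z\cdot u|+h$.

This bound on $d$ does not depend on $n$. But for large $n$, the word $\gamma$ contains a factor $BA^jB$ with $j\ge|Z\cdot u|+h$, so it cannot have period $d$. This proves the claim.

**Claim 2.** There is a constant $E$ such that $N(g)\le|Z\cdot u|+E$ whenever $u$ stays inside $Z$ and $F(\vec x)\xrightarrow{u}g$.

*Proof of Claim 2.* Fix distinct large $n,n'\in I$, and write $\alpha_n=Z\gamma$ and $\alpha_{n'}=Z\gamma'$. Neither of $\gamma,\gamma'$ is a prefix of the other. Let $E$ be the length of their longest common prefix, and put $q=|Z\cdot u|+E$. Then $up^q$ stays inside both $\alpha_n$ and $\alpha_{n'}$, and it takes them to stacks with different top symbols.

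Suppose $N(g)>q$. By (6) and totality, $g\theta_n$ has a path labelled $p^q$. This path is an instance of a path $g\xrightarrow{p^q}g'$ with $N(g')\ge1$. Since $s(g')\sim g'$, we also have $N(s(g'))\ge1$. By (5), both $s(g'\theta_n)$ and $s(g'\theta_{n'})$ satisfy exactly the same $\mathsf M_l$ as $s(g')$. By (6), however, they display stacks with different top symbols. This contradiction proves the claim.

Now fix $n\in I$, with local states $g_j$. Choose $j>n+h$ with $\rho_{j-1}=a$. Then $Z\cdot\rho[n,j)=A\beta$ with $|\beta|\ge h+1$.

Suppose $v$ stays inside $A$ and $g_j\xrightarrow{v}g'$. The word $u=\rho[n,j)v$ stays inside $Z$, and $|Z\cdot u|=|A\cdot v|+|\beta|>h+1$. By Claim 1, $g'$ is not a variable. By (6), $g'\theta_n$ is total, so $g'$ is total. By Claim 2, $N(g')\le|A\cdot v|+|\beta|+E$. Hence $g_j$ is a window, and $\pi$ is marked. ∎

This completes Step 3, and we can finish the proof of incompleteness.

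*Proof of Theorem 3.1.* For expressions, write $e\approx f$ when $e(x)\approx f(x)$. By Lemma 4.1(2), $(ef)(x)\approx e(f(x))$. Together with both parts of Lemma 4.1, this shows that $\approx$ is a congruence on $\mathrm{Exp}$. It satisfies (B1)–(B7) and (RDP), because the two sides of each axiom have the same transitions up to $\approx$.

A solution of a finite grammar modulo $\approx$, in the sense of Section 2.1, is a solution in the sense of Theorem 4.1. It is therefore unique. By Lemma 2.1(2), $\approx$ satisfies (RSP), so it contains $\equiv$.

The term $A(T(x))$ is an instance of a window, so it satisfies $\mathsf M_0$. Every local state of a run from $T(x)$ is $T(x)$ itself, which is not a window since $N(T(x))=\infty$. By Lemma 4.2, $T(x)\not\models\mathsf M_0$. Hence $AT\not\approx T$. ∎

**Remark 4.1.** Theorem 4.1 covers systems that mention previously defined operations, since their rules can be included in $\mathcal G$. So $AT\sim T$ remains underivable when proofs may define operations of any arity and use uniqueness of solutions for them.

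With binary operations, the failure also occurs for processes that can always terminate. Take a fourth action $z$, and add the rule $T(y)\xrightarrow{z}y$. Give $A,B,L$ a second argument $y$, which is passed along unchanged and is reached by $z$. Then $A(T(y),y)\sim T(y)$, but $A(T(y),y)\not\approx T(y)$ by the same argument.

### 4.4 Recursive program schemes

We recall the setting of [1]. Let $H$ be a polynomial endofunctor on sets, given by a finite signature. Let $W$ be a finitely presentable finitary endofunctor, representing the unknown operations, and let $\mathsf F$ be the free monad on $H+W$. A *guarded recursive program scheme* is a natural transformation $W\to H\mathsf F+\mathrm{Id}$.

Let $M$ be a monad equipped with a natural transformation $H\to M$. A *solution* in $M$ is a natural transformation $W\to M$ that equals the scheme followed by the induced map $\mathsf F\to M$. The monad $M$ is *second-order iterative* if every guarded scheme has exactly one solution in it.

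Both the initial such monad $S^H$ and the monad $C^H$ of algebraic trees are constructed in [1], where it is asked whether they coincide.

**Theorem 4.2.** *Let $HX=X^3$, corresponding to one ternary operation $f$. There is a second-order iterative monad in which the solution of*

$$
\begin{aligned}
A(x)&=f(A(A(x)),B(A(x)),x), &\qquad L(x)&=f(L(x),L(x),x),\\
B(x)&=f(A(B(x)),L(B(x)),x), & T&=f(T,T,T)
\end{aligned}
$$

*satisfies $A(T)\ne T$. Consequently, $C^H$ is not the initial second-order iterative monad.*

The monad consists of terms modulo $\approx$. Beyond Theorem 4.1, the proof only has to accommodate functors $W$ that impose equations between the unknown operations.

## 5 A Complete Axiomatisation

The rule (RSP) compares two tuples by placing both in one guarded system. The absorption law calls for two systems in succession. For guarded systems $\Phi,\Psi$ in the same unknowns, consider

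$$\text{(RSP}_2\text{)}\qquad\frac{\vec e\equiv\Phi(\vec e)\qquad\Phi(\vec f)\equiv\Psi(\vec e)\qquad\Psi(\vec f)\equiv\vec f}{\vec e\equiv\vec f}.$$

The rule is sound. If its premises are bisimilarities and $\vec e\sim_n\vec f$, then (1) gives

$$\vec e\sim\Phi(\vec e)\sim_{n+1}\Phi(\vec f)\sim\Psi(\vec e)\sim_{n+1}\Psi(\vec f)\sim\vec f.$$

It also subsumes (RSP): take $\Phi=\Delta$, and let both $\vec f$ and $\Psi$ be $\vec X^\Delta$. We write $\equiv_2$ for provable equivalence with (RSP$_2$).

For example, $AT\equiv_2T$ follows by taking $\vec e=(AT,BT,LT)$, $\vec f=(T,T,T)$, and

$$
\begin{aligned}
\Phi&=(aAy_1+bBy_1+pT,\ \ aAy_2+bLy_2+pT,\ \ ay_3+by_3+pT),\\
\Psi&=(ay_1+by_2+pT,\ \ ay_1+by_3+pT,\ \ aT+bT+pT).
\end{aligned}
$$

A word is *normed* if it has a path to $\epsilon$.

**Theorem 5.1.** *For all $e,f\in\mathrm{Exp}$, we have $e\sim f$ if and only if $e\equiv_2f$. If every member of $\langle e\rangle\cup\langle f\rangle$ is normed, then $e\sim f$ if and only if $e\equiv f$.*

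We follow the local approach of [15], by constructing a solution on the bisimulation collapse. The collapse is described by a finite grammar together with finitely many absorption laws, and (RSP$_2$) is used only to derive those laws.

### 5.1 The structure of the collapse

Fix a finite grammar $V$, and let $C=V^*/{\sim}$. This is a monoid with unit $1=[\epsilon]$, and a finitely branching transition system. For $m\ne1$, the transitions of $mm'$ are exactly $mm'\xrightarrow{c}m_0m'$ with $m\xrightarrow{c}m_0$.

The *norm* $\|m\|\in\mathbb N\cup\{\infty\}$ is the length of a shortest path from $m$ to $1$, and it is additive. An unnormed element $u$ satisfies $um=u$ for all $m$, and all its successors are unnormed.

A *prime* is a normed element other than $1$ that is not a product of two elements other than $1$. Every prime is the class of a nonterminal, so the set $\mathcal P$ of primes is finite. Every normed element is a product of primes. Call $m$ *ambiguous* if $m=Pm'$ for two different pairs $(P,m')\in\mathcal P\times C$.

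The next two lemmas repackage known facts about context-free processes. The first is essentially from [6]. The second combines unique prime decomposition (see [10]) with a description of the collapse in the spirit of [4].

**Lemma 5.1.** *If $m\ne m'$, then $\{u\in C\mid mu=m'u\}$ is a finite set of unnormed elements.*

**Lemma 5.2.** *There is a finite set $S$ of unnormed elements with the following properties. It contains all ambiguous elements and the classes of all unnormed nonterminals. If $P$ is prime and $Pu\in S$, then $u\in S$.*

We use $\mathcal P\cup S$ as an alphabet, and write $[z]$ for the product in $C$ of a word $z$ over it. Define *normal forms* as follows.

- $\mathrm{nf}(1)=\epsilon$.
- $\mathrm{nf}(u)=u$ for $u\in S$.
- Otherwise $\mathrm{nf}(m)=P\,\mathrm{nf}(m')$, where $m=Pm'$ is the unique factorisation with $P$ prime.

For normed $m$, this is its prime decomposition. Every unnormed element has the form $[zu]$ with $z\in\mathcal P^*$ and $u\in S$, and

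$$\mathrm{nf}([zu])=z_0\,[z'u],\quad\text{where $z=z_0z'$ and $z'$ is the longest suffix of $z$ with $[z'u]\in S$.}\tag{7}$$

In particular, the recursion terminates.

### 5.2 Solving the collapse

Make $\mathcal P\cup S$ into a finite grammar by putting $m\xrightarrow{c}\mathrm{nf}(m')$ whenever $m\xrightarrow{c}m'$ in $C$. Let $s$ be its solution, and put $h(m)=s(\mathrm{nf}(m))$. Thus $h(1)$ is the empty word, and

$$h(m)\equiv\sum_{m\xrightarrow{c}m'}c\,h(m')\qquad\text{for }m\in\mathcal P\cup S.\tag{8}$$

**Lemma 5.3.** *$h(m)h(m')\equiv_2h(mm')$ for all $m,m'\in C$ that are not both $1$.*

*Proof.* If $m$ and $m'$ are both normed, the two sides are the same word.

Next, we show that $s(u)g\equiv s(u)$ for every $u\in S$ and every expression $g$. Each successor of $u$ has a normal form $zu'$ with $z\in\mathcal P^*$ and $u'\in S$. So both $(s(u))_{u\in S}$ and $(s(u)g)_{u\in S}$ solve the system

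$$y_u=\sum_{u\xrightarrow{c}zu'}c\,s(z)\,y_{u'},$$

and (RSP) applies. It follows that $h(m)g\equiv h(m)$ for every unnormed $m$, which proves the lemma for such $m$.

It remains to treat normed $m$ and unnormed $m'$. By (7) and the closure property of $S$, it suffices to prove that

$$s(P)\,s(u)\equiv_2s([Pu])\qquad\text{whenever }P\in\mathcal P\text{ and }u,[Pu]\in S,\tag{9}$$

and to apply this one prime at a time.

Let $k\ge1$ bound the lengths of the normal forms of successors of primes. We apply (RSP$_2$) with the finite index set

$$J=\{(z,u)\mid z\in\mathcal P^*,\ |z|\le k,\ u\in S,\ [zu]\in S\},$$

and with $e_{z,u}=s(z)s(u)$ and $f_{z,u}=s([zu])$.

For $z=\epsilon$, let $\Phi_{z,u}=\Psi_{z,u}=s(u)$. For $z=Pz'$, each of $\Phi_{z,u}$ and $\Psi_{z,u}$ has one summand for every transition $P\xrightarrow{c}m$, chosen as follows.

- If $m$ is unnormed, both summands are $c\,h(m)$.
- If $m$ is normed, the word $\mathrm{nf}(m)z'$ has length at most $2k$. Write it as $z_0z_1z_2$, where $z_1z_2$ is its longest suffix with $[z_1z_2u]\in S$, and $|z_1|,|z_2|\le k$. By Lemma 5.2, $[z_2u]\in S$, so $(z_2,u)$ and $(z_1,[z_2u])$ both belong to $J$. The summands of $\Phi_{z,u}$ and $\Psi_{z,u}$ are, respectively,
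$$c\,s(z_0)s(z_1)\,y_{z_2,u}\qquad\text{and}\qquad c\,s(z_0)\,y_{z_1,[z_2u]}.$$

Both systems are guarded. The three premises are trivial for $z=\epsilon$, and for $z=Pz'$ they are checked as follows.

1. Expanding $s(P)$ by (8) gives $e_{z,u}\equiv\Phi_{z,u}(\vec e)$. For unnormed $m$, this uses $h(m)g\equiv h(m)$.
2. The expressions $\Phi_{z,u}(\vec f)$ and $\Psi_{z,u}(\vec e)$ have the same summands. For normed $m$, the summand is $c\,s(z_0)s(z_1)s([z_2u])$ in both.
3. By (7), the summands of $\Psi_{z,u}(\vec f)$ are the expressions $c\,h(m[z'u])$ with $P\xrightarrow{c}m$. These correspond to the transitions of $[zu]\in S$, so $\Psi_{z,u}(\vec f)\equiv f_{z,u}$ by (8).

Hence $\vec e\equiv_2\vec f$, which includes (9). ∎

*Proof of Theorem 5.1.* Soundness was shown above. Suppose $e\sim f$, and apply the construction to $V=\langle e\rangle\cup\langle f\rangle$.

Every $m\ne1$ factors as $m_1m_2$ with $m_1\in\mathcal P\cup S$. By Lemma 5.3 and (8),

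$$h(m)\equiv_2\sum_{m_1\xrightarrow{c}m_0}c\,h(m_0)h(m_2)\equiv_2\sum_{m\xrightarrow{c}m'}c\,h(m').$$

By Lemma 5.3 again, $X\mapsto h([X])$ is a solution of $V$ modulo $\equiv_2$. The inclusion of $V$ into $\mathrm{Exp}$ is another, by Lemma 2.1(1). Solutions are unique, so

$$e\equiv_2h([e])=h([f])\equiv_2f.$$

If every member of $V$ is normed, then $S$ is empty and only (RSP) has been used. ∎

## 6 Discussion and Future Work

For star expressions, lack of collapsibility makes completeness hard to prove. For context-free expressions, completeness actually fails. Since the local and global approaches of [15] both imply completeness, no choice of distinguished class can make either of them succeed with (RSP). The obstruction lies in absorption by unnormed processes. Once the finitely many laws (9) are available, the collapse has a solution and the usual argument goes through.

The rule (RSP$_2$) can be read as an equational form of bisimulation up to congruence, the technique behind the finite bases of [5, 6]. Each use of (RSP) permits one round of replacement under a guard, and (RSP$_2$) permits two overlapping rounds. Theorems 3.1 and 5.1 show that, for context-free processes, one round is too few and two are enough.

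We leave three questions open. The first is whether (RSP$_2$), with unknown operations in place of unknown processes, is complete for all first-order grammars. A positive answer would suggest a universal property of algebraic trees to replace the one refuted by Theorem 4.2. The second is whether the instances of (RSP$_2$) with a single unknown suffice. The third is what happens when the constant $1$ is added. Products can then be infinitely branching, and the argument of Section 5 does not apply.

## A Proofs from Section 2

*Proof of Lemma 2.1.* Call $\Delta_i$ the *body* of the unknown $y_i$, and $\Gamma_j(\vec X^\Gamma)$ the body of the constant $X_j^\Gamma$. Let $V_\Delta$ be the smallest set that contains the unknowns of $\Delta$ and is closed under taking summands, factors and bodies. It is finite, by induction on the formation of the constants involved. Give it the moves of Section 2, treating each unknown as a constant with its body.

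The moves of a term are computed from those of its summands, its left factor, or its body. This dependence is well-founded, by guardedness. After passing to the body of an unknown, no unknown is met again. After passing to the body of $X_j^\Gamma$, only constants formed before $\Gamma$ are met.

Suppose $\vec e\asymp\Delta(\vec e)$. By induction along this dependence, every $g\in V_\Delta$ satisfies

$$g(\vec e)\asymp\sum_{g\xrightarrow{c}\alpha}c\,\alpha(\vec e).$$

For actions and $0$ this is immediate. For sums it uses (B1)–(B3) and (B6), and for products it uses (B4), (B5) and (B7) as well. For constants it uses (RDP), and for unknowns it uses the hypothesis. This proves (2).

For (1), apply the same argument to the system $\Delta=(e)$, in which no unknown occurs, and note that $\langle e\rangle\subseteq V_\Delta$. ∎

## B Proofs from Section 4

*Proof of Lemma 4.1.* For (1), consider the relation consisting of all such pairs $(t\sigma,t'\sigma')$. It contains $\approx$, as one sees by taking $t=t'=x$.

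If $t$ is a variable, then $t'=t$ and the pair lies in $\approx$. Otherwise, the transitions of $t\sigma$ and $t'\sigma'$ are instances of matching transitions of $t$ and $t'$. So the relation is a bisimulation. Its pairs satisfy the same $\mathsf M_k$ by (5), since $t\xrightarrow{v}x$ if and only if $t'\xrightarrow{v}x$.

For (2), adding the pair $(t,t')$ to $\approx$ gives a bisimulation. By (4), $t$ and $t'$ satisfy the same $\mathsf M_k$. ∎

*Proof of Theorem 4.2.* By Lemma 4.1(1), $\approx$ is an equational theory. Let $M$ be its free-algebra monad. Interpret $f$ as a nonterminal whose rules for $a,b,p$ lead to its first, second and third argument. All nonterminals with these rules are $\approx$-equivalent, by Lemma 4.1(2).

Consider a guarded scheme $W\to H\mathsf F+\mathrm{Id}$. The summand of $W$ that is sent to $\mathrm{Id}$ consists of projections. Their interpretation is forced, and they can be eliminated by substitution. So we may assume that the scheme has the form $W\to H\mathsf F$.

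Present $W$ as a quotient of the polynomial functor of a finite signature $\Gamma$. For each $F\in\Gamma$, choose a term $f(r_1,r_2,r_3)$ over $\Gamma\cup\{f\}$ that represents its right-hand side. Let $\mathcal G$ consist of $f$ and the symbols of $\Gamma$, with rules

$$F(\vec x)\xrightarrow{a}r_1,\qquad F(\vec x)\xrightarrow{b}r_2,\qquad F(\vec x)\xrightarrow{p}r_3.$$

Every solution of the scheme in $M$ gives a solution of $\mathcal G$. By Theorem 4.1, there is at most one.

For existence, Lemma 4.1(2) gives $F(\vec x)\approx f(r_1,r_2,r_3)$. So the assignment $F\mapsto F(\vec x)$ is a solution, provided that it factors through $W$. Write $t=_Wt'$ when two terms over $\mathcal G$ are equal in $\mathsf F$. It suffices to show that $=_W$ is contained in $\approx$.

The isomorphism $\mathsf FX\cong X+(H+W)\mathsf FX$ has two consequences. First, the transitions of terms descend to $\mathsf F$ by naturality of the scheme, so $=_W$ is a bisimulation. Second, if $F(\vec r)=_WG(\vec r\,')$, then $F(x,\dots,x)=_WG(x,\dots,x)$. To see this, apply $H+W$ to the constant map $\mathsf FX\to\{x\}$.

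Now suppose $t=_Wt'$ and $t\models\mathsf M_k$. By Lemma 4.2, there are paths $t\xrightarrow{\rho[k,n)}F(\vec r)$ and $F(\vec x)\xrightarrow{\rho[n,j)}g$, where $g$ is a window. Match the first by a path $t'\xrightarrow{\rho[k,n)}G(\vec r\,')$ with $G(\vec r\,')=_WF(\vec r)$.

Windows are closed under identification of variables, so $F(x,\dots,x)$ reaches a window along $\rho[n,j)$. The term $G(x,\dots,x)$ is bisimilar to $F(x,\dots,x)$, so it does too, and hence satisfies $\mathsf M_n$. Variables satisfy no $\mathsf M_l$, so (5) gives $G(\vec x)\models\mathsf M_n$, and then $G(\vec r\,')\models\mathsf M_n$. By (4), $t'\models\mathsf M_k$. Thus $=_W$ is contained in $\approx$, and $M$ is second-order iterative.

For the scheme in the statement, $A(T)\not\approx T$, exactly as in the proof of Theorem 3.1. In $C^H$, both terms denote the full ternary tree. A monad morphism $C^H\to M$ preserving $f$ would send the solution in $C^H$ to the solution in $M$, and so would force $A(T)\approx T$. No such morphism exists, so $C^H$ is not initial. ∎

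## C Proofs from Section 5

*Proof of Lemma 5.1.* We use induction on the least $n$ with $m\not\sim_nm'$.

If $n=0$, we may assume $m=1\ne m'$. Any $u$ with $u=m'u$ is unnormed, by additivity of the norm. Any two such elements are related by $\sim_0$, and if they are related by $\sim_j$, then they are related by $\sim_{j+1}$. So there is at most one.

If $n>0$, then neither element is $1$. Up to symmetry, there is a transition $m\xrightarrow{c}m_0$ such that $m_0\not\sim_{n-1}m_0'$ for each of the finitely many transitions $m'\xrightarrow{c}m_0'$. If $mu=m'u$, then $m_0u=m_0'u$ for one of these. The induction hypothesis applies to each of them. ∎

*Proof of Lemma 5.2.* We first show that the ambiguous elements are unnormed and finite in number. Suppose $Pu=Qu'$, where $P,Q$ are primes, $(P,u)\ne(Q,u')$ and $\|P\|\le\|Q\|$.

The element $Pu$ reaches $u$ in $\|P\|$ steps, and $Q$ cannot reach $1$ in fewer steps. So $u=du'$ for one of the finitely many $d$ reachable from $Q$ in $\|P\|$ steps. Hence $(Pd)u'=Qu'$.

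If $Pd=Q$, then primality gives $d=1$, so $P=Q$ and $u=u'$, a contradiction. Therefore $Pd\ne Q$, and Lemma 5.1 places $u'$ in a finite set of unnormed elements that depends only on $P$, $Q$ and $d$.

Every unnormed element $u$ is a product of primes followed by the class of an unnormed nonterminal. Let $\ell(u)$ be the least number of primes in such a product. Each $u$ has only finitely many factorisations $Pu'$ with $P$ prime, since $u'$ is reachable from $u$ in $\|P\|$ steps.

Call $u$ *exceptional* if it is ambiguous or $\ell(u)=0$. There are finitely many exceptional elements. Choose $\ell_0$ that bounds $\ell(u)$ for all exceptional $u$, and also bounds $\ell(u')$ whenever $Pu'$ is exceptional and $P$ is prime. Put

$$S=\{u\text{ unnormed}\mid\ell(u)\le\ell_0\}.$$

This set is finite and contains all exceptional elements. Suppose $u=Pu'\in S$, so that $u'$ is unnormed. If $u$ is exceptional, then $u'\in S$ by the choice of $\ell_0$. Otherwise $Pu'$ is the only such factorisation of $u$, so $\ell(u')<\ell(u)$, and again $u'\in S$. ∎
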